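\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Universality of geodesic triangulations]{The Deformation Spaces of Geodesic Triangulations of Polygons Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{geodesic triangulations, simplexwise linear homeomorphisms, universality}

\begin{abstract}
We prove that every finite simplicial complex is homotopy equivalent to the deformation space of geodesic triangulations of a simple polygon in the plane. This answers a question of Y.~Luo. The same universality follows for flat tori with marked points, and for the simplexwise linear homeomorphisms of a simplex of any dimension at least three. The main tool is an approximation theorem, which obtains every compact convex set from the first-order motions of degenerate triangulations of a disk.
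\end{abstract}

\maketitle

\section{Introduction}

Luo--Wu--Zhu \cite{LWZ2} and Erickson--Lin \cite{EL} showed that the deformation space of geodesic triangulations of a flat torus has the homotopy type of a torus. In this paper we find all the homotopy types that such a space can have when the surface is a simple polygon in the plane. This answers a question of Y.~Luo \cite[Section 5]{Luo}. Our main result is the following.

\begin{theorem}
\label{main}
Every nonempty finite simplicial complex is homotopy equivalent to the deformation space of geodesic triangulations of a simple polygon.
\end{theorem}

These spaces are semialgebraic, so no other nonempty homotopy type can occur.

The subject goes back to Cairns \cite{Cairns}. It has been guided by the expectation that spaces of geodesic triangulations are finite-dimensional models of diffeomorphism groups, which Connelly et al.\ \cite{CHHS} stated as a conjecture for closed surfaces of constant curvature. The expectation is correct for convex polygons by Bloch--Connelly--Henderson \cite{BCH}, for flat tori, and for negatively curved surfaces \cite{LWZ1,LRWZ}. Cerf \cite{Cerf} has announced a proof for the round sphere. For a non-convex polygon, Bing--Starbird \cite{BS} found a disconnected deformation space. Luo \cite{Luo} then found, for each $n$, a polygon whose deformation space has nontrivial $n$-th homotopy group, and asked whether every finite complex occurs.

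From dimension three on, convexity no longer helps. For a rectilinear triangulation $\mathcal T$ of the $n$-simplex, let $L(\mathcal T)$ be the space of homeomorphisms of the simplex that fix its boundary pointwise and are affine on each simplex of $\mathcal T$.

\begin{theorem}
\label{higher}
For each $n\ge3$, every nonempty finite simplicial complex is homotopy equivalent to $L(\mathcal T)$ for some rectilinear triangulation $\mathcal T$ of the $n$-simplex.
\end{theorem}

The Bloch--Connelly--Henderson theorem is the discrete counterpart of Smale's theorem on the diffeomorphisms of the disk \cite{Smale}. Theorem \ref{higher} shows that the same counterpart of Hatcher's theorem on the $3$-ball \cite{Hatcher} fails in every possible way. Our triangulations subdivide the boundary of the simplex, and we do not treat closed manifolds of dimension at least three. For closed surfaces, the conjecture of Connelly et al.\ has no relative version.

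\begin{corollary}
\label{cor}
\begin{enumerate}
\item[(a)] Fix a closed orientable surface of constant curvature, such as a flat torus. Every nonempty finite simplicial complex is homotopy equivalent to the space of geodesic triangulations of this surface that are isotopic to a suitable one, relative to a suitable set of its vertices.
\item[(b)] No algorithm decides whether the deformation space of a given triangulated polygon with real algebraic vertices is simply connected.
\end{enumerate}
\end{corollary}

Universality theorems begin with Mn\"ev \cite{Mnev}. They are known for planar linkages \cite{KM}, and for Delaunay triangulations of unbounded dimension \cite{APT}. The result closest to ours is due to Lubiw--Miltzow--Mondal \cite{LMM}, who proved universality for drawings of a planar graph in a polygonal region. Their regions have holes, and their drawings are allowed to touch the boundary. Neither device is available here. We do borrow the idea, present in \cite{BS,Luo,LMM}, of a vertex that slides along a segment while its edges press against corners of the boundary. Our way of crossing two variables by means of their sum is a variant of those in \cite{DKMR,LMM}.

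\subsection{Set Up and the Main Theorem}
Let $T$ be an oriented simplicial complex whose carrier is a closed disk. Let $\Omega\subset\R^2$ be a simple polygon whose vertices are identified, in counterclockwise order, with the boundary vertices of $T$. A \textit{geodesic triangulation} is a placement $\varphi$ of the interior vertices for which the simplexwise linear map $|T|\to\R^2$ is a homeomorphism onto $\Omega$. These placements form the \textit{deformation space} $X(\Omega,T)$. Theorem \ref{main} asserts that each nonempty finite complex $K$ satisfies $K\simeq X(\Omega,T)$ for some pair $(\Omega,T)$.

We use two standard facts. First, consider a simplexwise linear map from an oriented triangulated $n$-ball to $\R^n$ that embeds the boundary with the positive orientation. It is an embedding if and only if every $n$-simplex is mapped with positive determinant \cite{Lipman}. So $X(\Omega,T)$ is defined by one inequality
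$$
[\varphi(a),\varphi(b),\varphi(c)]>0
$$
for each oriented triangle $abc$, where $[p,q,r]=\det(q-p,r-p)$. Second, if a coordinate projection has convex fibers on an open subset of Euclidean space, then it is a homotopy equivalence onto the image of that subset. Indeed, a partition of unity gives a section.

\subsection{Key Tool: Approximation of Convex Sets by Mechanisms}
A \textit{frame} is an oriented triangulated disk together with a point $z_v\in\R^2$ for each vertex $v$, such that
\begin{enumerate}
\item[(a)] the boundary is mapped to a counterclockwise simple polygon, possibly with straight angles, and
\item[(b)] for each oriented triangle $abc$, the points $z_a,z_b,z_c$ are distinct and $[z_a,z_b,z_c]\ge0$.
\end{enumerate}
A triangle is \textit{flat} if equality holds in (b), and \textit{solid} otherwise. A \textit{displacement} $u$ assigns a vector $u_v\in\R^2$ to each vertex. Each flat triangle $\sigma=abc$ gives a linear form
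$$
\ell_\sigma(u)=\frac{d}{d\eps}\Big|_{\eps=0}[z_a+\eps u_a,\,z_b+\eps u_b,\,z_c+\eps u_c].
$$

A \textit{cage} of a vertex $v$ consists of three flat triangles at $v$ whose forms, regarded as functions of $u_v$ alone, positively span the dual plane. A frame is \textit{caged} if its interior vertices can be ordered so that each has a cage whose other vertices come earlier or lie on the boundary. Induction along this order gives a constant $C$ such that
\begin{equation}
\label{bound}
\max_v|u_v|\le C\max_{v\text{ on the boundary}}|u_v|\qquad\text{whenever all }\ell_\sigma(u)\ge0.
\end{equation}

The \textit{exterior sector} of a boundary vertex $v$ is the open set of directions that point out of the polygon at $z_v$. A vector is \textit{outward} at $v$ if it has positive inner product with the outer normals of both boundary edges at $v$. Outward vectors always exist, and they lie in the exterior sector.

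A \textit{mechanism} $M$ is a caged frame in which each boundary vertex $v$ is of one of two kinds. An \textit{anchor} has a prescribed displacement $u_v=\bar u_v$. A \textit{port} has its displacement restricted to a \textit{track}
$$
u_v=\bar u_v+x_vd_v,\qquad x_v\in I_v,
$$
where $d_v$ is outward and $I_v$ is a compact interval, possibly a point. A \textit{state} of $M$ is a displacement that obeys these boundary conditions and has $\ell_\sigma(u)>0$ for all flat $\sigma$. We require that a state exists. The states form a convex set, which is bounded by (\ref{bound}). List the $k$ ports counterclockwise, starting from a chosen one, and let
$$
P(M)\subset\R^k
$$
be the closure of the set of port coordinates $(x_v)$ of all states. Write $d_H$ for the Hausdorff distance.

\begin{theorem}
\label{convex}
For every nonempty compact convex set $Q\subset\R^k$, $k\ge2$, and every $\delta>0$, there is a mechanism $M$ with $d_H(P(M),Q)<\delta$.

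Moreover, suppose that disjoint pairs of consecutive coordinates are given. We can arrange that the two ports of each pair span a boundary edge, and that their coordinates are $x_v=\langle\n,u_v\rangle$, where $\n$ is the outer unit normal of that edge.
\end{theorem}

The difficulty is that all the fixed points of a simple polygon lie on one curve. A chain of triangles that links two distant ports covers the anchors between them, although the part already built depends on these anchors. We let the covered anchors move, but by so little that the earlier part is almost unaffected. The new chain then transmits its information through these very motions.

\subsection{Outline of the Proof}
Mechanisms only produce convex sets, so we need one nonlinear constraint. The one we will construct is described by the strictly convex function
$$
f(\alpha)=\frac{2\alpha}{10-\alpha},\qquad|\alpha|\le1.
$$
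Write the points of $\R^N\times\R^{2m}$ as $y=(x,\beta_1,\alpha_1,\dots,\beta_m,\alpha_m)$, and let $G_e(y)=f(\alpha_e)-\beta_e$. For a compact convex set $Q\subset\R^N\times[-1/2,1/2]^{2m}$ with $m\ge1$, put
$$
Z(Q)=\{y\in Q: G_e(y)>0\text{ for all }e\}.
$$
We call $Q$ \textit{regular} if for each $y\in Q$ with all $G_e(y)\ge0$ there is $y'\in Q$ such that
$$
dG_e(y)(y'-y)>0\qquad\text{for all $e$ with }G_e(y)=0.
$$
This is a form of the Mangasarian--Fromovitz condition \cite{MF}.

\begin{proposition}
\label{model}
For every nonempty finite simplicial complex $K$ and every $\rho\in(0,1/2)$, there is a regular compact convex set $Q\subset\R^N\times[-\rho,\rho]^{2m}$, for some $N$ and $m$, with $Z(Q)\simeq K$.
\end{proposition}

\begin{proposition}
\label{realize}
There is $\rho_0>0$ with the following property. For every $\rho<\rho_0$ and every nonempty regular compact convex set $Q\subset\R^N\times[-\rho,\rho]^{2m}$, there is a pair $(\Omega,T)$ with $X(\Omega,T)\simeq Z(Q)$.
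\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{model} and \ref{realize}]
Fix a positive $\rho<\min\{\rho_0,1/2\}$. Take $Q$ from Proposition \ref{model} and apply Proposition \ref{realize} to it. Then $X(\Omega,T)\simeq Z(Q)\simeq K$.
\end{proof}

\subsection{Organization of this Paper}
Theorem \ref{convex} is proved in Section 2, and Proposition \ref{model} in Section 3. In Section 4 we build the polygon and prove Proposition \ref{realize}. Section 5 contains the proofs of Theorem \ref{higher} and Corollary \ref{cor}.

\section{Proof of Theorem \ref{convex}}

We use two operations on nonempty compact convex sets $P\subset\R^k$. The first deletes a coordinate. The second, called a \textit{gate}, depends on two consecutive coordinates $x,y$, two numbers $\lambda,\mu$ and a compact interval $I$. It produces
$$
\Gamma(P)=\{(\dots,x,z,y,\dots):(\dots,x,y,\dots)\in P,\ z\in I,\ z\ge\lambda x+\mu y\}.
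$$
The gate is \textit{strict} at $P$ if $\lambda x+\mu y<\max I$ somewhere on $P$. In that case the points with $z>\lambda x+\mu y$ are dense in $\Gamma(P)$, by convexity. It follows that $\Gamma(P)$ depends continuously on $(P,\lambda,\mu)$ wherever the gate is strict. Deletion is always continuous.

\begin{lemma}
\label{ops}
Let $M$ be a mechanism and let $\delta>0$.
\begin{enumerate}
\item[(a)] For each port there is a mechanism $M'$ such that $P(M')$ is $\delta$-close to the set obtained from $P(M)$ by deleting the coordinate of that port.
\item[(b)] For each gate $\Gamma$ that is strict at $P(M)$ and has $\lambda\mu\ne0$, there is a mechanism $M'$ such that $P(M')$ is $\delta$-close to $\Gamma(P(M))$.
\end{enumerate}
The frame of $M'$ extends that of $M$, and the surviving ports keep their tracks. In (a), only the two boundary edges at the port are covered. In (b), only edges of the boundary arc from the first port to the second are covered.
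\end{lemma}

We deduce Theorem \ref{convex} from this lemma in Section 2.1. The geometric pieces are introduced in Section 2.2 and assembled in Section 2.3.

\subsection{Proof of Theorem \ref{convex} Assuming Lemma \ref{ops}}
Call a set \textit{attainable} if it is a Hausdorff limit of sets $P(M)$. Limits of attainable sets are attainable. Boxes are attainable, as one sees by triangulating a strictly convex polygon by diagonals and making some of its vertices ports.

By Lemma \ref{ops} and continuity, attainability is preserved by deletions and by strict gates with arbitrary $\lambda,\mu$. It is then preserved by every gate with $\Gamma(P)\ne\emptyset$. Indeed, slightly increasing $\max I$ makes the gate strict, and the resulting sets decrease to $\Gamma(P)$. So for consecutive coordinates $x,y$ we may do the following.
\begin{enumerate}
\item[(i)] Insert between them a coordinate $z\ge\lambda x+\mu y$, ranging in an interval $[-R,R]$ with $R$ as large as we wish.
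\item[(ii)] Impose $\lambda x+\mu y\le\gamma$, provided that the result is nonempty. For this, take $I=\{\gamma\}$ and delete $z$.
\end{enumerate}

We claim that $x$ and $y$ can be interchanged. Apply (i) four times to insert
$$
z\ge x+y,\qquad y'\ge z-x,\qquad x'\ge z-y,\qquad w\ge y'-z,
$$
so that the coordinates appear in the order $x,y',w,z,x',y$. Delete $z$, and impose $w+x'\le0$ by (ii). Then
$$
0\ge w+x'\ge y'-y\ge z-x-y\ge0.
$$
Equality holds throughout, so $y'=y$ and $x'=x$. Conversely, these values together with $z=x+y$ and $w=-x$ satisfy all the conditions. Deleting $x$, $w$ and $y$ completes the interchange.

Thus we may permute coordinates freely. To impose $\sum c_ix_i\le\gamma$, introduce
$$
z_2\ge c_1x_1+c_2x_2,\quad z_3\ge z_2+c_3x_3,\quad\dots,\quad z_k\ge z_{k-1}+c_kx_k,
$$
require $z_k\le\gamma$, and delete the $z_i$. Starting from a box, we obtain every nonempty polytope, and hence every nonempty compact convex set.

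For the last assertion, let $a,b$ be one of the given pairs of ports. Attach a thin convex quadrilateral, cut into two solid triangles, to an edge of the arc from $a$ to $b$. Its new vertices $a',b'$ span a boundary edge, with outer unit normal $\n$. Make them ports with $\bar u=0$, with $\langle\n,d\rangle=1$, and with large intervals. They lie in no flat triangle, so their coordinates are free. Using strict gates and deletions, impose $|x_a-x_{a'}|\le\delta'$ and $|x_b-x_{b'}|\le\delta'$ for a small $\delta'>0$, and then delete $x_a$ and $x_b$. Lemma \ref{ops} carries out these steps with arbitrarily small error, and it never covers the edge $a'b'$. We treat the pairs one after another. \qed

\subsection{Construction of Levers and Cages}
Let $vw$ be a boundary edge of a frame, with outer unit normal $\n$. We attach a triangle with a new vertex $p$ to this edge in one of three ways.
\begin{enumerate}
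\item[(a)] For an \textit{ear}, $z_p$ lies outside the polygon and close to an interior point of the edge. The triangle is solid.
\item[(b)] For a \textit{pivot}, $z_p=(1-t)z_v+tz_w$ with $0<t<1$.
\item[(c)] A \textit{hook at $w$} is allowed when the interior angle at $w$ is less than $\pi$. Here $z_p=(1-t)z_v+tz_w$ with $t>1$ close to $1$, and we at once attach an ear to the new edge $vp$. If $g$ is the tip of that ear, the edge $vw$ is replaced by the path $v,g,p,w$. This path passes beyond $w$ and returns to it along the line.
\end{enumerate}
In each case the new boundary is again simple. A pivot or a hook creates one flat triangle, whose inequality $\ell_\sigma(u)>0$ is the \textit{lever inequality}
\begin{equation}
\label{lever}
\langle\n,u_p\rangle>(1-t)\langle\n,u_v\rangle+t\langle\n,u_w\rangle.
\end{equation}
The coefficient of $u_v$ is positive for a pivot and negative for a hook. We always choose the attached pieces so thin that the vectors $d_v$ of the existing ports remain outward.

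\begin{lemma}
\label{cage}
Let $v$ be a boundary vertex of a frame. Let $\Lambda\subset\R^2$ be an open triangle whose sides are parallel to three directions in the exterior sector of $v$. Then we can attach a fan of triangles to the two boundary edges at $v$, with all new vertices arbitrarily close to $z_v$, so that $v$ becomes interior and the flat triangles of the fan form a cage of $v$. For suitable displacements of the new vertices, the three inequalities of this cage say that $u_v\in\Lambda$.
\end{lemma}

\begin{proof}
Let $r$ and $r'$ precede and follow $v$ on the boundary. Choose new vertices $w_1,\dots,w_j$ near $z_v$ in the exterior sector, so that the directions from $v$ to $r,w_1,\dots,w_j,r'$ turn counterclockwise, each time by less than $\pi$. We make every turn positive, except that each of the three given rays carries two consecutive vertices $w,w'$, at distinct distances $s,s'$ from $z_v$. Attach the triangles $vrw_1,vw_1w_2,\dots,vw_jr'$. The solid ones occupy non-overlapping sectors at $z_v$, the first and last are thin, and the rest are small. So the new boundary is simple.

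Consider one of the three rays, with unit vector $d$. Give $w$ and $w'$ the same displacement $u_0$, a point on the corresponding side of $\Lambda$. For every $u\in\R^2$,
\begin{equation}
\label{wall}
[z_v+u,\,z_w+u_0,\,z_{w'}+u_0]=(s'-s)\det(d,u-u_0).
\end{equation}
By choosing which of $s,s'$ is larger, we obtain either of the two half-planes bounded by that side.
\end{proof}

\begin{lemma}
\label{enlarge}
In a mechanism, enlarge the set of allowed displacements of each boundary vertex to a convex set contained in its $\eta$-neighborhood. As $\eta\to0$, the resulting set of states converges to the original one in the Hausdorff distance.
\end{lemma}

\begin{proof}
The new sets contain the original one, and they are uniformly bounded by (\ref{bound}). A limit $u$ of new states obeys the original boundary conditions and has all $\ell_\sigma(u)\ge0$. The segment from $u$ to an original state consists of original states, except possibly for $u$ itself.
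\end{proof}

\subsection{Proof of Lemma \ref{ops}}
For part (a), enclose the track of the port $v$ in an open triangle $\Lambda$ that is very close to it and whose sides are nearly parallel to $d_v$. Apply Lemma \ref{cage}, and make the new vertices anchors. The frame is still caged, with $v$ first in the order. The only effect on the states is that the track of $v$ is replaced by $\Lambda$. So Lemma \ref{enlarge} proves (a). We say that $v$ has been \textit{retired}. This argument uses only that $d_v$ lies in the exterior sector.

For part (b), let $a,b$ be the two ports, with coordinates $x,y$. We consider two cases.

\subsubsection{Case 1: $ab$ is a boundary edge}
Using two ears, attach to $ab$ a thin strictly convex quadrilateral $a,c,c',b$. Let $\n_1,\n_0,\n_2$ be the outer unit normals of $ac,cc',c'b$. Put
$$
d_c=z_{c'}-z_a=(z_c-z_a)+(z_{c'}-z_c),\qquad d_{c'}=z_c-z_b.
$$
Convexity gives
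$$
\langle\n_1,d_c\rangle<0<\langle\n_0,d_c\rangle,\qquad
\langle\n_2,d_{c'}\rangle<0<\langle\n_0,d_{c'}\rangle.
$$
Restrict the new displacements to $u_c=\xi d_c$ and $u_{c'}=\xi'd_{c'}$, where $\xi,\xi'\in[-R,R]$.

On the edge $ac$, attach a pivot if $\lambda>0$, and a hook at $c$ if $\lambda<0$. Make the new vertex of the flat triangle an anchor with displacement $(1-t)\bar u_a$. Then (\ref{lever}) becomes
$$
\xi>\lambda_1x,\qquad\lambda_1=-\frac{(1-t)\langle\n_1,d_a\rangle}{t\langle\n_1,d_c\rangle},
$$
and $\lambda_1$ has the sign of $\lambda$. In the same way, a pivot or a hook at $c'$ on the edge $bc'$ gives $\xi'>\mu_1y$, where $\mu_1$ has the sign of $\mu$. The ear tips of the hooks are anchors with displacement $0$.

Next attach a pivot $p$ to $cc'$, with parameter $t_0$. Make it a port with track $u_p=z\theta\n_0$, $z\in I$, where $\theta>0$. Its inequality is
$$
z\theta>(1-t_0)\langle\n_0,d_c\rangle\,\xi+t_0\langle\n_0,d_{c'}\rangle\,\xi'.
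$$
Choose $t_0\in(0,1)$ and $\theta$ so that this reads $z>(\lambda/\lambda_1)\xi+(\mu/\mu_1)\xi'$. For large $R$, the three inequalities have a solution $(\xi,\xi')$ if and only if $z>\lambda x+\mu y$. Since the gate is strict, states exist, and the closure of the set of their port coordinates is $\Gamma(P(M))$.

It remains to remove $c$ and $c'$ from the boundary. The direction $d_c$ lies strictly between the extension of $ac$ beyond $c$ and the edge $cc'$. So it belongs to the exterior sector of $c$, even if a hook was used. The same holds for $c'$. We retire both vertices, with an arbitrarily small error.

\subsubsection{Case 2: the arc from $a$ to $b$ contains anchors $v_1,\dots,v_r$}
Choose an outward vector $d_j$ at each $v_j$, and a number $R$ larger than $|\lambda x|$ on $P(M)$. Turn $v_j$ into a port with track
$$
u_{v_j}=\bar u_{v_j}+x_j\eta d_j,\qquad x_j\in[-R,R],
$$
and call the resulting mechanism $M_\eta$. Up to the order of the coordinates,
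$$
P(M_\eta)\longrightarrow P(M)\times[-R,R]^r\qquad\text{as }\eta\to0.
$$
Indeed, all limit points lie in the right side by Lemma \ref{enlarge}. Conversely, take finitely many states of $M$ whose port coordinates are nearly dense in $P(M)$. When $\eta$ is small, their strict inequalities survive every choice of $x_1,\dots,x_r$.

In $M_\eta$, consecutive ports along the arc are joined by boundary edges. Apply Case 1 to these $r+1$ edges, taking $I=\{0\}$ for all but the last, in order to impose
$$
\lambda x\le x_1\le\dots\le x_r,\qquad x_r+\mu y\le z,\qquad z\in I.
$$
Then retire the $v_j$ and the $r$ auxiliary ports. When these operations are applied to the set $P(M)\times[-R,R]^r$, every gate is strict and the outcome is $\Gamma(P(M))$. By continuity, the error is less than $\delta$ if $\eta$ and the errors of the individual steps are small enough. \qed

\section{Proof of Proposition \ref{model}}

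After replacing a point by a segment and passing to the barycentric subdivision, we may assume that $K$ is a flag complex and not a simplex. Realize it in the standard simplex $\Sigma\subset\R^N$, where $N$ is its number of vertices. Let $e=\{i,j\}$, $i<j$, range over the $m$ pairs of vertices that do not span an edge. Then $K$ consists of the points $x\in\Sigma$ with $x_ix_j=0$ for all $e$. Put $\kappa=(4N)^{-2}$ and
$$
U=\{x\in\Sigma:x_ix_j<\kappa\text{ for all }e\}.
$$

Suppose that $x\in\Sigma$ has $x_ix_j\le\kappa$ for all $e$. Define
$$
r(x)_i=\frac{\max\{x_i-\sqrt\kappa,0\}}{\sum_l\max\{x_l-\sqrt\kappa,0\}},\qquad x^t=(1-t)x+t\,r(x).
$$
The denominator is at least $3/4$, so $r(x)_i\le4x_i/3$. For each $e$, at least one of $r(x)_i$ and $r(x)_j$ vanishes. Hence $r(x)\in K$, and for $0\le t\le1$,
\begin{equation}
\label{decay}
x_i^tx_j^t\le(1+t/3)(1-t)\,x_ix_j\le(1-2t/3)\,x_ix_j.
\end{equation}
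So the homotopy $x^t$ moves $U$ into $K$ within $U$. It also preserves each simplex of $K$. Therefore $U\simeq K$.

Now let $\gamma=\rho^2/20$ and
$$
\psi_e(x)=f(\rho(x_i-x_j))+\gamma(x_ix_j-\kappa).
$$
We have $4x_ix_j=(x_i+x_j)^2-(x_i-x_j)^2$, and $f''(\alpha)=40(10-\alpha)^{-3}>1/40$ for $|\alpha|\le1$. So $\psi_e$ is convex on $\Sigma$. Also $|\psi_e|<\rho$ there. Thus
$$
Q=\{y:x\in\Sigma,\ \alpha_e=\rho(x_i-x_j),\ \psi_e(x)\le\beta_e\le\rho\text{ for all }e\}
$$
is a compact convex subset of $\R^N\times[-\rho,\rho]^{2m}$. Let $y(x)\in Q$ be the point over $x$ with $\beta_e=\psi_e(x)$ for all $e$. Then
$$
G_e(y(x))=\gamma(\kappa-x_ix_j).
$$
Lowering each $\beta_e$ to $\psi_e(x)$ retracts $Z(Q)$ by deformation onto $y(U)$. Hence $Z(Q)\simeq K$.

To check regularity, let $y\in Q$ lie over $x$, with all $G_e(y)\ge0$. Then $x_ix_j\le\kappa$ for all $e$. Suppose that $G_e(y)=0$. The function $G_e$ is affine in $\beta_e$, and the $\alpha_e$-coordinates of $y$ and $y(x^t)$ differ by $O(t)$. So (\ref{decay}) gives
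$$
dG_e(y)(y(x^t)-y)=G_e(y(x^t))+O(t^2)\ge\tfrac23\gamma\kappa t+O(t^2).
$$
This is positive for small $t>0$, and we take $y'=y(x^t)$. \qed

\section{Proof of Proposition \ref{realize}}

The next lemma allows us to pass from $Q$ to a mechanism, and from the mechanism to an actual polygon, without changing the homotopy type.

\begin{lemma}
\label{stable}
For each nonempty regular $Q$ there is $\delta_Q>0$ such that the following holds for $0<\delta<\delta_Q$. Let $S=\{u:\ell_i(u)>0\text{ for all }i\}$ be a nonempty bounded set defined by finitely many affine functions on a Euclidean space. Let $\pi$ be an affine map with $d_H(\pi(S),Q)<\delta$. Let $W$ be a compact convex neighborhood of $\bar S$ whose image under $\pi$ lies in the open $\delta$-neighborhood of $Q$. If $\ell_i^\eps\to\ell_i$ and $G_e^\eps\to G_e\circ\pi$ in $C^1(W)$ as $\eps\to0$, then
$$
Z_\eps=\{u\in W:\ell_i^\eps(u)>0,\ G_e^\eps(u)>0\text{ for all }i,e\}
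$$
is homotopy equivalent to $Z(Q)$ for all small $\eps$.
\end{lemma}

We construct the polygon in Section 4.1 and identify its deformation space in Section 4.2. The lemma is proved in Section 4.3.

\subsection{Construction of the Polygon}
We first describe a \textit{block} $B$ in a model plane with coordinates $(\xi,\zeta)$. Start with the triangle
$$
a=(-4,0),\qquad b=(4,0),\qquad c=(0,4).
$$
On $ac$, attach a hook at $c$ with $p=(1,5)$ and ear tip $g=(-3,2)$. On $bc$, attach the pivot $q=(2,2)$. The exterior sector of $c$ now lies between $(1,-1)$ and $(1,1)$. Apply Lemma \ref{cage} to $c$ and the open triangle $\Lambda_\rho$ with vertices $(\pm4\rho,0)$ and $(0,2\rho)$. The directions of its sides do not depend on $\rho$, so we use one fan for all $\rho$.

We move the new vertices of the fan by their prescribed displacements, which have length at most $4\rho$. By (\ref{wall}), the three cage triangles are then positively oriented exactly when $c\in(0,4)+\Lambda_\rho$. Choose $\rho_0<1/4$ so that the following hold for $\rho<\rho_0$.
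\begin{enumerate}
\item[(B1)] The solid triangles of $B$ remain positively oriented when each vertex is moved by at most $5\rho$ from its original position.
\item[(B2)] After the fan vertices are moved, the boundary path from $q$ through $p$ to $g$ is simple. Apart from its endpoints, it lies in the strip $-3<\xi<2$.
\end{enumerate}

Now let $a$ and $b$ move by at most $3\rho$, and keep the other boundary vertices of $B$ fixed. The hook triangle is positive if and only if $c$ lies below the line $ap$. The pivot triangle is positive if and only if $c$ lies below the line $bq$. These lines have positive and negative slope, respectively. Let them meet the line $\zeta=4$ at $\xi=s_1(a)$ and $\xi=s_2(b)$. Suppose that $|s_1|,|s_2|<4\rho$. Then, by (B1),
\begin{equation}
\label{block}
\text{some position of $c$ makes all triangles of $B$ positive}\iff s_1(a)<s_2(b),
\end{equation}
and these positions form a convex set. For $a=(-4,\alpha)$ and $b=(4,\beta)$ we compute
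\begin{equation}
\label{s12}
s_1=\frac{-\alpha}{5-\alpha},\quad s_2=\frac{-2\beta}{2-\beta},\quad
s_2-s_1=\frac{(10-\alpha)(f(\alpha)-\beta)}{(5-\alpha)(2-\beta)}.
\end{equation}
In particular, $|s_1|,|s_2|<3\rho$ when $|\alpha|,|\beta|\le2\rho$.

Let $Q$ be as in the proposition, and fix a positive $\delta<\min\{\delta_Q,\rho\}$. Theorem \ref{convex} gives a mechanism $M$ with $d_H(P(M),Q)<\delta/2$, in which $\beta_e,\alpha_e$ are the normal displacements of the ends $b_e,a_e$ of a boundary edge. Let $\n_e$ be the outer unit normal of that edge, and put
$$
\Phi_{e,\eps}(\xi,\zeta)=\tfrac12(z_{a_e}+z_{b_e})+\tfrac{\xi}{8}(z_{b_e}-z_{a_e})+\eps\zeta\n_e.
$$
Since $b_e$ precedes $a_e$ on the boundary, this map preserves orientation for $\eps>0$.

Glue a copy $B_e$ of the block to the edge $a_eb_e$, for each $e$. Mark the points $z_{q_e}=\Phi_{e,0}(q)$ and $z_{g_e}=\Phi_{e,0}(g)$ on that edge, and regard them as additional vertices of the boundary polygon of $M$. Then retire all the ports, one after another. The fans are constructed from this marked polygon, so the fan at $a_e$ is attached along $g_ea_e$, and the fan at $b_e$ along $b_eq_e$. The result is a triangulated disk $T$. Its interior vertices are the tips $c_e$ of the blocks and the remaining ones, which we call \textit{main vertices}. Triangles outside the blocks are \textit{main triangles}.

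The inequalities $\ell_\sigma>0$ of the flat main triangles, with the prescribed displacements at the anchors, define a nonempty bounded open polyhedron $S$ of displacements of the main vertices. Extend the port coordinates of $M$ to an affine map $\pi$ on these displacements, with $\alpha_e=\langle\n_e,u_{a_e}\rangle$ and $\beta_e=\langle\n_e,u_{b_e}\rangle$. By Lemma \ref{enlarge}, we can retire the ports so accurately that $d_H(\pi(S),Q)<\delta$.

Finally, define $\Omega_\eps$ as follows. Place each anchor $v$ at $z_v+\eps\bar u_v$, and place the boundary vertices of $T$ that belong to $B_e$ at the $\Phi_{e,\eps}$-images of their positions in the model.

This polygon is simple for small $\eps$. Away from the blocks, it is a small perturbation of a simple polygon $\Omega_0$. The side $z_{q_e}z_{g_e}$ of $\Omega_0$ is replaced by a simple path within distance $O(\eps)$ of it. The two adjacent sides run from $q_e$ and $g_e$ to fan vertices close to $b_e$ and $a_e$, so they lie in $\xi\ge2$ and $\xi\le-3$. By (B2), they meet the path only at its endpoints. All other sides of $\Omega_0$ are at positive distance from the replaced side.

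\subsection{Proof of Proposition \ref{realize} Assuming Lemma \ref{stable}}
Write the position of each main vertex as $\varphi(v)=z_v+\eps u_v$. For a flat main triangle $\sigma=abc$, let
$$
\ell_\sigma^\eps(u)=\eps^{-1}[\varphi(a),\varphi(b),\varphi(c)].
$$
Then $\ell^\eps_\sigma\to\ell_\sigma$ in $C^1$ on bounded sets. Choose $W$ as in Lemma \ref{stable}.

We claim that for small $\eps$, every $u$ with all $\ell_\sigma^\eps(u)>0$ lies in $W$. First, $u$ is bounded independently of $\eps$. To see this, use induction along the order of the cages. Suppose that the other vertices of the cage of $v$ are within $O(\eps)$ of their points in the frame. Then $\varphi(v)$ lies in three half-planes whose boundary lines pass within $O(\eps)$ of $z_v$. Their normals are within $O(\eps)$ of three fixed vectors that positively span the plane. Hence $|\varphi(v)-z_v|=O(\eps)$. Next, every limit point of such $u$ as $\eps\to0$ has all $\ell_\sigma\ge0$, and so lies in $\bar S$. This proves the claim.

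For $u\in W$ and small $\eps$, all solid main triangles are positive. In the model coordinates of $B_e$, the vertices $a_e$ and $b_e$ are at
$$
(-4+O(\eps),\alpha_e)\qquad\text{and}\qquad(4+O(\eps),\beta_e),
$$
where $|\alpha_e|,|\beta_e|<2\rho$ are coordinates of $\pi(u)$. So (\ref{block}) applies. Define
$$
G_e^\eps(u)=\frac{(5-\alpha_e)(2-\beta_e)}{10-\alpha_e}\big(s_2(b_e)-s_1(a_e)\big).
$$
By (\ref{s12}), $G_e^\eps\to G_e\circ\pi$ in $C^1(W)$.

It follows that forgetting the tips $c_e$ maps $X(\Omega_\eps,T)$ onto $Z_\eps$ with convex fibers. Therefore
$$
X(\Omega_\eps,T)\simeq Z_\eps\simeq Z(Q)
$$
for small $\eps$, by Lemma \ref{stable}. \qed

\subsection{Proof of Lemma \ref{stable}}
Put $G=\min_eG_e$. Cover the compact set $\{y\in Q:G(y)\ge0\}$ by finitely many small open sets, and average the points $y'$ from the definition of regularity with a partition of unity. We obtain a constant $c>0$ and a continuous map $h$ from the ambient space to $Q$ with the following property. If $\dist(y,Q)\le c$ and $G(y)\ge-c$, then for each $e$,
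$$
G_e(y)>c\qquad\text{or}\qquad dG_e(y)(h(y)-y)>c.
$$
By uniform continuity, there are $\tau\in(0,1)$ and $\theta\in(0,\tau c/8)$ such that
\begin{enumerate}
\item[$(*)$] if $\dist(y,Q)<\theta$, $G(y)>-\theta$ and $|y'-h(y)|<\theta$, then along $y_t=y+t(y'-y)$, $0\le t\le\tau$, each $G_e$ either stays above $c/2$ or has derivative above $c/2$.
\end{enumerate}
In particular, $G(y_\tau)>3\theta$ in this situation.

Let $Z^s=\{y\in Q:G(y)>s\}$. The homotopy $y_t$ with $y'=h(y)$ preserves $Z^s$ for each $s\in[-\theta,2\theta]$, and it ends in $Z^{2\theta}$. So the inclusions
$$
Z^{2\theta}\subset Z(Q)\subset Z^{-\theta}
$$
are homotopy equivalences. Choose $\delta_Q<\theta$ so that $G$ changes by less than $\theta/4$ between any two points of the $\delta_Q$-neighborhood of $Q$ at distance at most $2\delta_Q$.

Let $\nu$ be the nearest point projection onto $Q$. Since $S$ is convex, a partition of unity gives a continuous map $\chi:Q\to S$ with $|\pi\chi(y)-y|<\delta$. There is $c_1>0$ such that all $\ell_i\ge c_1$ on the compact set $\chi(Q)$. For small $\eps$ we have maps
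$$
Z^{2\theta}\xrightarrow{\ \chi\ }Z_\eps\xrightarrow{\ \nu\pi\ }Z^{-\theta}.
$$
Their composite moves points by less than $\delta$, so it is linearly homotopic to the inclusion. Hence $\chi$ has a left homotopy inverse.

For $u\in Z_\eps$, put $u'=\chi(h(\pi u))$ and $u_t=u+t(u'-u)$, $0\le t\le\tau$. This segment lies in $W$, and $(*)$ applies to its image under $\pi$. Along it, each affine function $\ell_i$ either stays at least $c_1/2$ or has derivative at least $c_1/2$. By $C^1$ convergence, each of $\ell_i^\eps$ and $G^\eps_e$ therefore either stays positive or increases, once $\eps$ is small. So $u_t\in Z_\eps$. At the end of the segment,
$$
\ell_i(u_\tau)\ge\tau c_1/2,\qquad G(\pi u_\tau)>3\theta.
$$
In particular $\nu\pi u_\tau\in Z^{2\theta}$. On the segment from $u_\tau$ to $\chi(\nu\pi u_\tau)$ we still have $\ell_i\ge\tau c_1/2$, and $\pi$ varies by less than $2\delta$. So this segment also lies in $Z_\eps$. Thus the identity of $Z_\eps$ is homotopic to $u\mapsto\chi(\nu\pi u_\tau)$, and $\chi$ has a right homotopy inverse. Hence $Z_\eps\simeq Z^{2\theta}\simeq Z(Q)$. \qed

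\section{Proofs of Theorem \ref{higher} and Corollary \ref{cor}}

Let $\Omega=\Omega_\eps$ and $T$ be constructed as above, with $X(\Omega,T)\simeq K$. Enclose $\Omega$ in the interior of a triangle $\Delta$. Extend $T$ to a triangulation $T^+$ of $\Delta$ by adding the corners of $\Delta$ and segments outside $\Omega$.

\subsection{Proof of Theorem \ref{higher} for $n=3$}
We will lift $T$ into a tetrahedron and fill the space below it with simplices that impose no new condition on $\varphi\in X(\Omega,T)$.

By \textit{base positions} we mean the points $z_v$ when dealing with main triangles, and the original model positions when dealing with a block. A flat triangle has one \textit{middle} vertex and two \textit{ends}. All flat triangles come from Lemma \ref{cage}, from Case 1 of Section 2.3, or from a block. Inspecting these constructions gives two facts.
\begin{enumerate}
\item[(F1)] Across the longest side of a flat triangle lies a solid triangle. Both are main triangles, or both belong to the same block.
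\item[(F2)] Each flat main triangle has an end that is interior in $T$ and was created before the middle vertex.
\end{enumerate}

Number the main vertices in order of creation, giving $a_e$ and $b_e$ the same number. Assign the height $h_v=\omega^j$ to a main vertex $v$ with number $j$. Put $h_{c_e}=h_{a_e}/10$, and give height $0$ to all remaining vertices of $T^+$. Fix $\omega>0$ so small that
\begin{equation}
\label{height}
h_w<(1-t)h_v+th_{v'}
\end{equation}
for each flat triangle whose middle vertex $w$ has base position $(1-t)v+tv'$. This is possible for main triangles by (F2). In a block it is immediate, since $c=\frac15a+\frac45p$ and the other middle vertices have height $0$. The heights do not depend on $\eps$.

By a projective map, identify a tetrahedron minus one vertex $o$ with $\Delta\times[0,\infty)$. Fix $\varphi_0\in X(\Omega,T)$, and lift each vertex to its height over its position in $\varphi_0$. This turns $T^+$ into the graph of a piecewise linear function. Triangulate the region above the graph as the cone from $o$. Then push the graph down to $\Delta\times\{0\}$ in two stages.
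\begin{enumerate}
\item[(a)] Take the flat triangles one at a time. Given a flat triangle $vwv'$ with middle vertex $w$, let $vv'r$ be the solid triangle across $vv'$. Add the tetrahedron $vv'wr$, and replace the two triangles by the solid triangles $vwr$ and $wv'r$. Property (F1) persists for the remaining flat triangles.
\item[(b)] Take the interior vertices $v$ of $T$ one at a time. Add a vertex $\hat v=(\varphi_0(v),0)$ and a tetrahedron $\hat vvww'$ for each current triangle $vww'$. Then replace $v$ by $\hat v$.
\end{enumerate}

Now place the interior vertices at $(\varphi(v),h_v)$ for an arbitrary $\varphi\in X(\Omega,T)$, and keep the $\hat v$ fixed. We claim that all tetrahedra from (a) and (b) are positively oriented. Evaluate their volumes at the base positions, with $\hat v$ directly below $v$. A volume from (a) is positive by (\ref{height}). A volume from (b) is a positive multiple of $h_v$ times the area of a solid triangle. Over main triangles, the actual positions differ from the base positions by $O(\eps)$. Over a block, they differ by $O(\rho)$ in the model coordinates, and the heights are $h_{a_e}$ times fixed constants. So the claim holds if $\rho$ is below an absolute constant and $\eps$ is small. For the same reason, all the solid triangles that arise remain positive.

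Taking $\varphi=\varphi_0$, we see that each step pushes the graph down across the added tetrahedra. We therefore obtain a rectilinear triangulation $\mathcal T$ of the tetrahedron, whose interior vertices are those of $T$. A point of $L(\mathcal T)$ is a choice of planar positions $\varphi$ and positive heights that makes all tetrahedra positive. The tetrahedra containing $o$ say exactly that $\varphi\in X(\Omega,T)$. For fixed $\varphi$, the other conditions are linear inequalities in the heights, and $(h_v)$ satisfies them. Moving the heights linearly to $(h_v)$ shows that $L(\mathcal T)\simeq X(\Omega,T)\simeq K$. \qed

\subsection{Proof of Theorem \ref{higher} for $n>3$}
Let $\mathcal T'$ triangulate the $(n-1)$-simplex, with $L(\mathcal T')\simeq K$. Use homogeneous barycentric coordinates $(\lambda_+,\lambda_-,\lambda')$ on the $n$-simplex, where $\lambda_\pm$ correspond to two vertices $o_\pm$. Normalize interior points so that the entries of $\lambda'$ sum to $1$. The section $\lambda_+=\lambda_-$ is an $(n-1)$-simplex with homogeneous coordinates $(\lambda_+,\lambda')$. Triangulate it by $\mathcal T'$, and let $\mathcal T$ be the union of the cones over $\mathcal T'$ from $o_+$ and $o_-$.

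The simplices containing $o_\pm$ are all positive exactly when the coordinates $(\lambda_\mp,\lambda')$ of the interior vertices give a point of $L(\mathcal T')$. For fixed $\lambda'$, these are linear inequalities in the values $\lambda_\mp$, and they are the same for both signs. So moving $\lambda_-$ linearly to $\lambda_+$ at every interior vertex retracts $L(\mathcal T)$ by deformation onto a copy of $L(\mathcal T')$. The theorem follows by induction. \qed

\subsection{Proof of Corollary \ref{cor}}
For (a), take a geodesic triangulation of the surface with small faces. On the sphere, edges are understood to be shorter than $\pi$. Identify one face with $\Delta$ by a chart that sends geodesics to lines, and subdivide it by $T^+$. Fix all vertices except the interior vertices of $T$. An edge with both ends fixed cannot change, since it is the only such geodesic in its homotopy class. Hence the ambient isotopy returns $\Omega$ to itself, and the space in question is homeomorphic to $X(\Omega,T)$.

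For (b), we use two facts from real algebraic geometry \cite{BPR}. A semialgebraic family defined over the real algebraic numbers is trivial over each piece of a finite semialgebraic partition of its base, defined over the same field. Also, a triangulation of a bounded semialgebraic set over that field can be computed. By the first fact, the polygon in Theorem \ref{main} may be chosen with real algebraic vertices. By the second, we can decide whether $X(\Omega,T)$ is connected and compute a presentation of its fundamental group.

Given a finite group presentation, enumerate the pairs $(\Omega,T)$ with $X(\Omega,T)$ connected, together with sequences of Tietze transformations, until we find one whose fundamental group is the given group. The search ends by Theorem \ref{main}. An algorithm for simple connectivity would thus decide whether a finitely presented group is trivial, contrary to the Adian--Rabin theorem \cite{Rabin}. \qed

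\end{document}
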